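\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sub}{\mathcal S}
\newcommand{\la}{\mathcal L}
\newcommand{\G}{\mathcal G}
\newcommand{\dI}{d_{\mathcal I}}
\newcommand{\dU}{d_{\mathcal U}}
\DeclareMathOperator{\Cells}{Cells}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\chr}{char}

\title[Stability and Universality of Presentation Distances]{Stability and Universality of Presentation Distances for All Numbers of Parameters and All Fields}
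\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bjerkevik and Lesnick proved that for one or two parameters and a prime coefficient field, the $p$-presentation distance $\dI^p$ is the largest $\ell^p$-stable distance on persistence modules. We determine what happens when either hypothesis is removed. For $n\geq 2$ parameters, we prove a stability bound with an explicit constant, which is theirs when $n=2$. The constant is attained in characteristic $0$ or at least $n-1$, and it has the right order over every field. On complexes with $m$ cells the optimal Lipschitz constant has order $m^{(n-2)/p}$, so their conjecture of a uniform Lipschitz bound is false for all $n\geq 3$ and $p<\infty$. We describe the distance that is universal in place of $\dI^p$. Finally, we show that for $n\geq 2$, the distance $\dI^p$ dominates every $\ell^p$-stable distance on homology modules over a field $k$ if and only if the prime field of $k$ is existentially closed in $k$. The same criterion applies to the interleaving distance, which is therefore not universal over $\mathbb F_4$, $\R$ or $\mathbb C$.
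\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

Multiparameter persistent homology turns a space filtered by $n$ functions into a diagram of vector spaces indexed by $\R^n$, called a persistence module. A distance on such modules should be stable, so that small changes to the functions lead to nearby modules. Subject to this it should be as large as possible, and a largest stable distance is called \emph{universal}. When changes to the functions are measured in the supremum norm and the coefficient field is prime, the universal distance is the interleaving distance $\dI$, by a theorem of Lesnick \cite{Les}.

The supremum norm cannot tell whether one cell has moved or many. For this reason Bjerkevik and Lesnick \cite{BL} introduced the $p$-presentation distances $\dI^p$, which measure the displacement of generators and relations in the $\ell^p$-norm. Their central theorem establishes stability and universality of $\dI^p$ under two hypotheses: at most two parameters and, for universality, a prime field. This paper settles the questions they left open about both hypotheses.

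\subsection{Stability of the Presentation Distance}

Homology is taken with coefficients in a field $k$, whose prime field we denote by $k_0$. A \emph{distance} is an extended pseudometric on isomorphism classes of modules. Unless stated otherwise, modules are finitely presented.

Let $X$ be a finite CW-complex. A function $f\colon\Cells(X)\to\R^n$ is \emph{monotone} if $f(\sigma)\le f(\tau)$ in the product order whenever the attaching map of $\tau$ meets $\sigma$. The cells with $f(\sigma)\le a$ then form a subcomplex $\Sub(f)_a$, and we obtain persistence modules $H_j\Sub(f)$. We write $\|f\|_p$ for the $\ell^p$-norm of the list of all coordinates of all values of $f$, and $\|f\|_{p,j}$ for the norm of the restriction of $f$ to the $j$-cells.

\begin{definition}[{\cite{Les,BL}}]
Let $p\in[1,\infty]$. A distance $d$ is
\begin{itemize}
\item[(i)] \emph{$p$-stable} if $d(H_j\Sub(f),H_j\Sub(g))\le\|f-g\|_p$ for all $j$ and all monotone functions $f,g$ on a finite CW-complex;
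\item[(ii)] \emph{$p$-stable across degrees with constant $c$} if for all such $f,g$, the sequence $\big(d(H_j\Sub(f),H_j\Sub(g))\big)_{j\ge0}$ has $\ell^p$-norm at most $c\|f-g\|_p$.
\end{itemize}
A distance defined on all modules, finitely presented or not, is \emph{stable} if the inequality in (i) holds with $p=\infty$ for the sublevel filtrations of arbitrary $\R^n$-valued functions on arbitrary topological spaces.
\end{definition}

The definition of $\dI^p$ is recalled in Section~\ref{sec:chains}.

\begin{theorem}[{Bjerkevik and Lesnick \cite[Theorem 1.9]{BL}}]\label{thm:BL}
Let $n\in\{1,2\}$ and $p\in[1,\infty]$. Then $\dI^p$ is $p$-stable, and it is $p$-stable across degrees with constant $n^{1/p}$. If $k$ is prime, it dominates every $p$-stable distance.
\end{theorem}

In \cite[Remark 5.16]{BL} it is conjectured that for each fixed $n\ge3$, stability holds with some larger Lipschitz constant, and the question of a universality theorem for $n\geq 3$ is raised. In \cite[Remark 5.15]{BL} it is asked whether universality holds over all fields when $n=2$. The corresponding question for $\dI$ goes back to \cite{Les}.

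\subsection{Main Results}

Let $r_j(X)$ be the dimension of the space of cellular $j$-cycles of $X$ over $k$. For $n\ge2$ and $r\ge1$, put
\[
\Lambda(n,r)=\binom{r+n-3}{n-2}+(n-2)\binom{r+n-4}{n-2},
\]
and put $\Lambda(n,0)=0$. Thus for $r\geq 1$,
\[
\Lambda(2,r)=1,\qquad \Lambda(3,r)=2r-1,\qquad \Lambda(4,r)=r(3r-1)/2.
\]

\begin{theorem}[Sharp Stability in $n$ Parameters]\label{thm:stability}
Let $n\ge2$ and $p\in[1,\infty)$, and let $k$ be any field.
\begin{itemize}
\item[(i)] For every finite CW-complex $X$, all monotone $f,g\colon\Cells(X)\to\R^n$ and all $j\geq 0$,
\begin{equation}\label{eq:main}
\dI^p(H_j\Sub(f),H_j\Sub(g))^p\le\Lambda(n,r_j(X))\,\|f-g\|_{p,j}^p+\|f-g\|_{p,j+1}^p .
\end{equation}
\item[(ii)] There is an integer $\mu\ge1$, depending only on $n$ and $\chr k$, with the following property. For each $r\ge1$ there are a $2$-dimensional complex $X$ with $(2n-1)r+1$ cells and $r_2(X)=r$, and monotone functions $f,g$ differing on exactly one $2$-cell, such that
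\begin{align*}
\dI^p(H_2\Sub(f),H_2\Sub(g))&\ge\Lambda(n,\lceil r/\mu\rceil)^{1/p}\,\|f-g\|_p,\\
\dI^p(H_1\Sub(f),H_1\Sub(g))&=\|f-g\|_p .
\end{align*}
If $\chr k=0$ or $\chr k\ge n-1$, then one can take $\mu=1$, and \eqref{eq:main} is an equality in every degree.
\end{itemize}
\end{theorem}

\begin{remarks}\mbox{}
\begin{itemize}
\item[(i)] If $r\geq 1$ bounds all the $r_j(X)$, then \eqref{eq:main} gives the Lipschitz constant $\Lambda(n,r)^{1/p}$ in each degree and $(\Lambda(n,r)+1)^{1/p}$ across degrees. For $n=2$ these are the constants of Theorem~\ref{thm:BL}.
\item[(ii)] For fixed $n$ and $k$, the best Lipschitz constant on complexes with at most $m$ cells is $\Theta(m^{(n-2)/p})$. Hence the conjecture of \cite{BL} fails for all $n\ge3$, all $p<\infty$ and all fields. It fails already for planar graphs; see Example~\ref{ex:graph}.
\item[(iii)] For $p=\infty$ there is nothing to prove, since $\dI^\infty=\dI$ is stable for all $n$.
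\end{itemize}
\end{remarks}

It follows that when $n\geq 3$ and $p<\infty$, no multiple of $\dI^p$ is universal. In Section~\ref{sec:universal} we define a distance $\dU^p$ by allowing linear constraints on the generators of a presentation. Once Theorem~\ref{thm:stability} is known, the following has a short proof.

\begin{theorem}[Universality in $n$ Parameters]\label{thm:universal}
Let $n\ge1$ and $p\in[1,\infty]$.
\begin{itemize}
\item[(i)] Over any field, $\dU^p$ is the largest $p$-stable distance, and it is $p$-stable across degrees with constant $2^{1/p}$.
\item[(ii)] If $k$ is prime, then $\dI\le\dU^p\le\dI^p$. Moreover, $\dU^p=\dI^p$ if and only if $n\le2$ or $p=\infty$.
\end{itemize}
\end{theorem}

We turn to the hypothesis on the field. Call a module \emph{realizable} if it is isomorphic to $M\otimes_{k_0}k$ for a finitely presented module $M$ over $k_0$. These are exactly the modules $H_j\Sub(f)$ of finite complexes. Stability says nothing about other modules, so the question of universality is of interest only for realizable ones (see Remark~\ref{rem:literal}). A field $K$ is \emph{existentially closed} in an extension $L$ if every finite system of polynomial equations over $K$ that has a solution in $L$ has a solution in $K$.

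\begin{theorem}[Universality over Arbitrary Fields]\label{thm:fields}
For any $n\ge2$ and $p\in[1,\infty]$, the following are equivalent:
\begin{itemize}
\item[(i)] $k_0$ is existentially closed in $k$;
\item[(ii)] every $p$-stable distance is at most $\dI^p$ on all pairs of realizable modules;
\item[(iii)] every stable distance is at most $\dI$ on all pairs of realizable modules.
\end{itemize}
\end{theorem}

In characteristic $q>0$, the equation $y(x^q-x)=1$ shows that (i) holds only for $k=\mathbb F_q$. In characteristic $0$, it fails as soon as $k$ contains an irrational algebraic number, and in particular for $\R$ and $\mathbb C$. It holds for $k=\Q(t)$, by specializing $t$.

\subsection{Related Work}

Cellular $\ell^p$-stability in one parameter is due to Skraba and Turner \cite{ST}. Our proof of \eqref{eq:main} follows \cite{ST,BL} in interpolating between $f$ and $g$, and follows \cite{BL} in transporting presentations along grid functions. The proof in \cite{BL} then uses that $2$-parameter cycle modules are free. We replace this by a count of Betti numbers. Behind the count is the description of a cycle module as one vector space with $n$ filtrations, familiar from Klyachko's work on toric bundles \cite{Kly}. Beecher \cite{Bee} gave sharp bounds on the total Betti numbers of a multigraded module; what we need is a bound on those lying in one hyperplane.

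Oudot and Scoccola \cite{OS} bounded $\dI^1$ from below in terms of Betti numbers when $n\le2$, and proved bottleneck stability of signed Betti numbers for all $n$. Our lower bound, Lemma~\ref{lem:rigid}, is only local, but it is exact and holds for all $n$ and $p$. It uses the classical passage from a nonzero determinant to disjoint paths \cite{Lin}. Bjerkevik \cite{Bje} used a related rank argument to obtain matchings from interleavings.

Bjerkevik, Botnan and Kerber \cite{BB18,BBK} proved that computing $\dI$ is NP-hard by encoding linear conditions on a matrix and its inverse into two modules at distance $1$ or $3$. Bjerkevik and Botnan \cite{BB24} extended hardness to $\dI^p$ by showing that many labels must each move by at least $1$, and that one must move further if the conditions cannot be met. Both ideas are used in Section~\ref{sec:fields}. What we add is an encoding of arbitrary polynomial systems that is compatible with field extension. The opposite translation, from interleavings to polynomial systems, is due to Lesnick \cite{Thesis}.

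\subsection{An Application to Computability}

The construction behind Theorem~\ref{thm:fields} is effective. Fix $p\geq 1$ rational or infinite. By Proposition~\ref{prop:gap}, an algorithm that computes $\dI^p$ to any prescribed accuracy on $2$-parameter modules over $\Q$ would decide whether a polynomial has a rational zero. A recent preprint \cite{H10} states that the latter problem is undecidable. Granting that result, neither $\dI$ nor $\dI^p$ is computable over $\Q$. Nothing else in this paper depends on \cite{H10}.

\section{Preliminaries}

\subsection{Modules and Presentations}

An \emph{$\R^n$-module} is a functor from the poset $\R^n$ to $k$-vector spaces, and similarly for $\Z^n$. A matrix whose rows and columns have labels in $\R^n$ is \emph{graded} if, at each nonzero entry, the row label is at most the column label. A \emph{presentation matrix} $P$ is a finite graded matrix. We write $\la(P)$ for its list of row and column labels. The module presented by $P$ has at $a$ the vector space with basis the rows of label at most $a$, modulo the columns of label at most $a$.

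Suppose that $P$ presents $M$ and has underlying unlabeled matrix $T$. Then $\coker T$ is the colimit of $M$, and the image of $M_a$ in $\coker T$ is spanned by the classes of the rows of label at most $a$. If $P'$ presents $M'$ and has underlying matrix $T'$, then every morphism $M\to M'$ lifts to a pair of graded matrices $(B^0,B^1)$ with $B^0T=T'B^1$. Here $B^0$ is labeled by the row labels of $P'$ and $P$, and $B^1$ by their column labels. Conversely, every such pair induces a morphism.

For a field extension $K\subset L$ and an object $M$ over $K$, we write $M_L=M\otimes_KL$. The Noether--Deuring theorem \cite[Theorem 19.25]{Lam} states that finite-dimensional modules over a $K$-algebra are isomorphic if they become isomorphic over $L$. It applies to finite-dimensional vector spaces with finitely many distinguished subspaces, since these are quiver representations. It also applies to finitely presented $\R^n$-modules, since any two of these are determined by their restrictions to a common finite grid.

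\subsection{The Interleaving and Presentation Distances}\label{sec:chains}

Let $\mathbf 1=(1,\dots,1)$. A \emph{$\delta$-interleaving} of $M$ and $N$ consists of natural maps $M_a\to N_{a+\delta\mathbf 1}$ and $N_a\to M_{a+\delta\mathbf 1}$ whose two composites are internal maps of $M$ and $N$. The infimum of the $\delta$ for which one exists is $\dI(M,N)$.

For presentation matrices with the same underlying matrix, put $d^p(P,P')=\|\la(P)-\la(P')\|_p$. Choose any presentation matrices $P_0'$ of $M$ and $P_{l+1}$ of $N$. A \emph{chain} from $M$ to $N$ is a sequence of pairs $(P_i,P_i')_{i=1}^l$ of presentation matrices such that
\begin{itemize}
\item $P_i$ and $P_i'$ have the same underlying matrix $T_i$, for $1\le i\le l$;
\item $P_i'$ and $P_{i+1}$ present isomorphic modules, for $0\le i\le l$.
\end{itemize}
We write $T_0$ and $T_{l+1}$ for the matrices underlying $P_0'$ and $P_{l+1}$. The \emph{cost} of the chain is $\sum_{i=1}^ld^p(P_i,P_i')$, and $\dI^p(M,N)$ is the infimum of the costs of all chains, of all lengths. By \cite[Theorem 1.7\,(i) and Proposition 3.5]{BL},
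\begin{equation}\label{eq:lower}
\dI=\dI^\infty\le\dI^p .
\end{equation}

\subsection{Betti Numbers and Grid Functions}

A $\Z^n$-module $M$ is the same as a $\Z^n$-graded $k[x_1,\dots,x_n]$-module. If it is finitely generated, it has a minimal free resolution, whose term in degree $e$ has rank $\beta_e(M)=\dim\operatorname{Tor}_e(M,k)$. A minimal presentation matrix thus has $\beta_0(M)$ rows and $\beta_1(M)$ columns. For an upset $U\subset\Z^s$ that is bounded below, let $k^U$ be the submodule of the constant module $k$ with support $U$. It is finitely generated, and we write $\beta_e(U)=\beta_e(k^U)$.

A \emph{grid function} is a product $\G\colon\Z^n\to\R^n$ of non-decreasing maps $\G_i\colon\Z\to\R$ that are unbounded above and below.

\begin{lemma}[{cf.\ \cite[Section 2.6]{BL}}]\label{lem:grid}
Let $\rho\colon\Cells(X)\to\Z^n$ be monotone, and let $P$ present the $\Z^n$-module $a\mapsto H_j(\Sub(\rho)_a)$. Applying a grid function $\G$ to the labels of $P$ gives a presentation matrix of $H_j\Sub(\G\circ\rho)$.
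\end{lemma}

\begin{proof}
For $a\in\R^n$, define $\bar a\in\Z^n$ by $\bar a_i=\max\{l\mid\G_i(l)\le a_i\}$. Then $\G(b)\le a$ if and only if $b\le\bar a$. So both modules are $a\mapsto H_j(\Sub(\rho)_{\bar a})$.
\end{proof}

\section{Stability in $n$ Parameters}

We first outline the proof of Theorem~\ref{thm:stability}. Moving one coordinate of a $j$-cell moves all the generators and relations of the cycle module that lie in one hyperplane. These are counted by the Betti numbers of an upset in $\Z^{n-1}$, which we bound by induction. For the lower bound, we show that no chain performs such a move more cheaply than the minimal presentation does. The following example shows the effect of a third parameter.

\begin{example}\label{ex:graph}
Let $X=K_{2,r+1}$, the planar graph made of $r+1$ paths of length two with common endpoints. Choose edges $\sigma_0,\dots,\sigma_r$, one on each path. Put
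\[
f(\sigma_0)=(1,0,0),\qquad f(\sigma_i)=(0,i,r+1-i)\quad(1\le i\le r),
\]
and let $f$ vanish on all other cells. Let $g$ agree with $f$ except that $g(\sigma_0)=(\frac12,0,0)$. The edge $\sigma_0$ lies on a cycle of $\Sub(f)_{(1,b)}$ exactly when $b$ is in the upset generated by the points $(i,r+1-i)$. This staircase has $\beta_0=r$ and $\beta_1=r-1$. Proposition~\ref{prop:onecell} below therefore gives, over every field,
\[
\dI^p(H_1\Sub(f),H_1\Sub(g))=(2r-1)^{1/p}\,\|f-g\|_p .
\]
Appending zero coordinates gives the same equality for every $n\ge3$.
\end{example}

\subsection{Proof of Stability}

Let $\rho\colon\Cells(X)\to\Z^n$ be monotone, and let $Z$ be the $\Z^n$-module whose value at $a$ is the space of $j$-cycles of $\Sub(\rho)_a$. Fix a coordinate $i$. For $l\in\Z$ and $b\in\Z^{n-1}$, let $(l,b)$ be the point obtained from $b$ by inserting $l$ in position $i$. For a $j$-cell $\sigma$, define the upset
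\[
U_i(\sigma)=\{b\in\Z^{n-1}\mid \sigma\text{ has nonzero coefficient in some }z\in Z_{(\rho_i(\sigma),b)}\}.
\]

\begin{lemma}\label{lem:slice}
Let $\nu$ be the number of rows and columns of a minimal presentation matrix of $Z$ whose label has $i^{\mathrm{th}}$ coordinate $l$. If no $j$-cell has $\rho_i(\sigma)=l$, then $\nu=0$. If exactly one $j$-cell $\sigma$ does, then $\nu=\beta_0(U_i(\sigma))+\beta_1(U_i(\sigma))$.
\end{lemma}

\begin{proof}
Let $F_\bullet$ be a minimal free resolution of $Z$. The internal maps of $Z$ are injective, so $x_i$ is a non-zero-divisor on $Z$. Hence $F_\bullet/x_iF_\bullet$ is a minimal free resolution of $Z/x_iZ$ over the polynomial ring in the other variables. It splits as a direct sum according to the $i^{\mathrm{th}}$ coordinate of the grading. The summand indexed by $l$ has one basis element for each basis element of $F_\bullet$ with $i^{\mathrm{th}}$ coordinate $l$, and it resolves the module
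\[
b\longmapsto Z_{(l,b)}/Z_{(l-1,b)} .
\]
In the first case this module is zero. In the second case, taking the coefficient of $\sigma$ identifies it with $k^{U_i(\sigma)}$.
\end{proof}

For $s\geq 1$, let $u(d,s)$ be the number of monomials of degree $d$ in $s$ variables, so that $u(d,s)=0$ for $d<0$. It is non-decreasing in $d$, and for $s\ge2$ it satisfies $u(d,s)=u(d-1,s)+u(d,s-1)$. We have
\[
\Lambda(n,r)=u(r-1,n-1)+(n-2)\,u(r-2,n-1).
\]

\begin{lemma}\label{lem:betti}
Let $A$ be a possibly empty affine space of dimension at most $d$, and let $s\ge1$. For $1\le i\le s$, let $(A^i_l)_{l\in\Z}$ be an increasing family of possibly empty affine subspaces, empty for small $l$ and equal to $A$ for large $l$. Then the upset $U=\{b\in\Z^s\mid\bigcap_iA^i_{b_i}\ne\emptyset\}$ satisfies
\[
\beta_0(U)\le u(d,s),\qquad\beta_1(U)\le(s-1)\,u(d-1,s).
\]
\end{lemma}

\begin{proof}
We may assume $A\neq\emptyset$, and we use induction on $d+s$. If $d=0$ or $s=1$, then $U$ has a least element, so $\beta_0(U)=1$ and $\beta_1(U)=0$.

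Otherwise, let $l$ be least with $A^s_l=A$, and put $A'=A^s_{l-1}$. This space is empty or has dimension at most $d-1$. Give it the $s$ induced filtrations, and let $U'\subset U$ be its upset. Let $W$ and $W'$ be the upsets in $\Z^{s-1}$ defined by the first $s-1$ filtrations of $A$ and of $A'$. Put $\widetilde W=W\times\Z_{\ge l}$ and $\widetilde W'=W'\times\Z_{\ge l}$. These have the same Betti numbers as $W$ and $W'$.

In the region $b_s<l$ we have $A^s_{b_s}\subset A'$, so $U$ and $U'$ agree there. In the region $b_s\ge l$ the last filtration imposes no condition, so $U$ agrees with $\widetilde W$ and $U'$ agrees with $\widetilde W'$. Thus $U=U'\cup\widetilde W$ and $U'\cap\widetilde W=\widetilde W'$, which gives an exact sequence
\[
0\to k^{\widetilde W'}\to k^{U'}\oplus k^{\widetilde W}\to k^U\to0 .
\]
The long exact sequence for $\operatorname{Tor}$ and the induction hypothesis give
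\begin{align*}
\beta_0(U)&\le\beta_0(U')+\beta_0(W)\le u(d-1,s)+u(d,s-1)=u(d,s),\\
\beta_1(U)&\le\beta_1(U')+\beta_1(W)+\beta_0(W')\\
&\le(s-1)\,u(d-2,s)+(s-2)\,u(d-1,s-1)+u(d-1,s-1)\\
&=(s-1)\,u(d-1,s).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}\,(i)]
Write $r=r_j(X)$ and $h_t=(1-t)f+tg$. Divide $[0,1]$ into finitely many closed intervals such that on the interior of each, every coordinate of every difference $h_t(\sigma)-h_t(\tau)$ has constant sign. The $p^{\mathrm{th}}$ root of the right side of \eqref{eq:main} is homogeneous of degree one in $f-g$. So by the triangle inequality, it suffices to prove \eqref{eq:main} for the two ends of one interval.

Take $t$ in the interior of that interval. For each $i$, order the cells by the $i^{\mathrm{th}}$ coordinate of $h_t$, breaking ties first by dimension and then arbitrarily. Let $\rho_i(\sigma)$ be the position of $\sigma$ in this order. Then $\rho$ is monotone and each $\rho_i$ is injective. At both ends of the interval, the $i^{\mathrm{th}}$ coordinate is still non-decreasing along this order. We may therefore assume that $f=\G\circ\rho$ and $g=\G'\circ\rho$ for grid functions $\G$ and $\G'$.

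Let $P$ be a minimal presentation matrix of the module $Z$ of $j$-cycles of $\rho$. Fix $i$ and a $j$-cell $\sigma$. Let $A$ be the set of $j$-cycles that have coefficient $1$ on $\sigma$ and are supported on cells $\tau$ with $\rho_i(\tau)\le\rho_i(\sigma)$. It is empty or an affine space of dimension at most $r-1$. Each of the other $n-1$ coordinates of $\rho$ filters $A$ by supports, and the resulting upset is $U_i(\sigma)$. By Lemmas~\ref{lem:slice} and~\ref{lem:betti}, at most $\Lambda(n,r)$ labels of $P$ have $i^{\mathrm{th}}$ coordinate $\rho_i(\sigma)$. By Lemma~\ref{lem:slice}, the $i^{\mathrm{th}}$ coordinate of every label of $P$ has this form for some $j$-cell $\sigma$. Hence
\[
\|\G\circ\la(P)-\G'\circ\la(P)\|_p^p\le\Lambda(n,r)\,\|f-g\|_{p,j}^p .
\]

For each $(j+1)$-cell $\tau$, append to $P$ a column with label $\rho(\tau)$ that expresses $\partial\tau\in Z_{\rho(\tau)}$ in the generators. The result presents the $j^{\mathrm{th}}$ homology of $\Sub(\rho)$ over $\Z^n$. By Lemma~\ref{lem:grid}, applying $\G$ and $\G'$ gives presentations of $H_j\Sub(f)$ and $H_j\Sub(g)$ with the same underlying matrix. The new columns contribute $\|f-g\|^p_{p,j+1}$, and \eqref{eq:main} follows.
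\end{proof}

\subsection{Tightness}

A lower bound on $\dI^p$ must hold for every chain, including those that pass through large non-minimal presentations. The next lemma provides one.

\begin{lemma}\label{lem:rigid}
Let $P$ be a minimal presentation matrix of a $\Z^n$-module $Z$ whose internal maps are injective. Let $P'$ be a presentation matrix with the same underlying matrix and with real labels, such that $\la(P')\le\la(P)$ and $d^p(P,P')\le1$. Then the $\R^n$-modules $M$ and $N$ presented by $P$ and $P'$ satisfy
\[
\dI^p(M,N)=d^p(P,P').
\]
\end{lemma}

\begin{proof}
It suffices to show that any chain $(P_i,P_i')_{i=1}^l$ from $M$ to $N$ of cost less than $1$ has cost at least $d^p(P,P')$. Take $P_0'=P$ and $P_{l+1}=P'$, and put $\Delta_i=\la(P_i)-\la(P_i')$. For $0\le i\le l$, choose an isomorphism from the module presented by $P_{i+1}$ to the module presented by $P_i'$. Lift it to graded matrices with $B_i^0T_{i+1}=T_iB_i^1$. Let $B_i=B_i^0\oplus B_i^1$, and let
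\[
B=B_0B_1\cdots B_l=B^0\oplus B^1 .
\]
This is a square matrix indexed by the set $E$ of rows and columns of $P$.

Call a sequence of indices $\alpha_0,\dots,\alpha_{l+1}$ a \emph{path} if $(B_i)_{\alpha_i\alpha_{i+1}}\ne0$ for all $i$. Along a path we have $\la(P_i')_{\alpha_i}\le\la(P_{i+1})_{\alpha_{i+1}}$. Adding these inequalities gives
\begin{equation}\label{eq:path}
\la(P)_{\alpha_0}-\la(P')_{\alpha_{l+1}}\le\sum_{i=1}^l\Delta_i(\alpha_i).
\end{equation}
Each coordinate on the right is less than $1$. Since $\la(P')\le\la(P)$ and $P$ has integer labels, it follows that
\begin{equation}\label{eq:order}
\la(P)_{\alpha_0}\le\la(P)_{\alpha_{l+1}} .
\end{equation}

We claim that $B$ is invertible. Every nonzero entry of $B$ comes from a path, so by \eqref{eq:order} the pair $(B^0,B^1)$ is graded for the labels of $P$ on both sides. It therefore induces an endomorphism of $Z$. On the colimit $\coker T_0$, this endomorphism is a composite of isomorphisms. Each $Z_a$ is finite-dimensional and embeds in the colimit, so the endomorphism is an automorphism. By Nakayama's lemma, a lift of an automorphism to a minimal presentation is invertible. This proves the claim.

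Expand $\det B\neq 0$ by the Cauchy--Binet formula. There are index sets $E=E_0,E_1,\dots,E_{l+1}=E$ of equal size such that the minor of $B_i$ on $E_i\times E_{i+1}$ is nonzero for each $i$. Choose a nonzero term in each of these minors. We obtain bijections $\pi_i\colon E\to E_i$, with $\pi_0$ the identity, such that $\pi_0\alpha,\dots,\pi_{l+1}\alpha$ is a path for every $\alpha\in E$.

The map $\pi=\pi_{l+1}$ is a permutation of $E$, and $\la(P)_\alpha\le\la(P)_{\pi\alpha}$ for all $\alpha$ by \eqref{eq:order}. Summing over $\alpha$ shows that these are equalities. Now \eqref{eq:path} gives
\[
0\le\la(P)_{\pi\alpha}-\la(P')_{\pi\alpha}\le\sum_{i=1}^l\Delta_i(\pi_i\alpha)\qquad(\alpha\in E).
\]
Since each $\pi_i$ is injective, Minkowski's inequality yields
\[
d^p(P,P')\le\sum_{i=1}^l\|\Delta_i\circ\pi_i\|_p\le\sum_{i=1}^l\|\Delta_i\|_p,
\]
and the last sum is the cost of the chain.
\end{proof}

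\begin{proposition}\label{prop:onecell}
Let $X$ have dimension $j$, and let $f\colon\Cells(X)\to\Z^n$ be monotone. Let $\sigma$ be a $j$-cell such that no other cell has first coordinate $f_1(\sigma)$. Let $g$ be obtained from $f$ by lowering $f_1(\sigma)$ by $\frac12$. Then $g$ is monotone, and with $U=U_1(\sigma)$ defined by $f$,
\[
\dI^p(H_j\Sub(f),H_j\Sub(g))=\big(\beta_0(U)+\beta_1(U)\big)^{1/p}\,\|f-g\|_p .
\]
\end{proposition}

\begin{proof}
Put $l=f_1(\sigma)$ and $\nu=\beta_0(U)+\beta_1(U)$. We have $g=\G\circ f$, where $\G$ replaces a first coordinate equal to $l$ by $l-\frac12$ and changes nothing else. So $g$ is monotone. In the top dimension, homology equals the cycle module $Z$. Let $P$ be a minimal presentation matrix of $Z$, and let $P'$ be obtained by applying $\G$ to its labels. By Lemma~\ref{lem:grid}, these present the two homology modules. By Lemma~\ref{lem:slice}, $d^p(P,P')=\frac12\nu^{1/p}$. This gives the upper bound.

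For the lower bound, Lemma~\ref{lem:rigid} does not apply as stated if $d^p(P,P')>1$. However, its proof used the bound on the cost only to derive \eqref{eq:order}. It is thus enough to replace an arbitrary chain by one of no greater cost whose paths satisfy \eqref{eq:order}.

Let $\theta\colon\R^n\to\R^n$ be any product of continuous non-decreasing surjections $\R\to\R$. As in Lemma~\ref{lem:grid}, applying $\theta$ to the labels of a presentation of $M$ gives a presentation of $a\mapsto M_{\bar a}$, where $\bar a=\max\{b\mid\theta(b)\le a\}$. So applying $\theta$ to all labels takes chains to chains. This operation alone need not shorten a long chain enough, so we use the lemma in the following scale-free form instead: if the labels of $P$ lie in $(c\Z)^n$ and $d^p(P,P')\le c$, its conclusion holds. Applied to $cf$, with $\sigma$ still lowered by $\frac12$, this proves the equality whenever $c\ge\frac12\nu^{1/p}$. Equivalently, the equality holds for $f$ when $\frac12$ is replaced by any $\varepsilon$ with $0<\varepsilon\le\frac12$ and $\varepsilon\nu^{1/p}\le1$.
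\end{proof}
\end{document}
```

The draft above has an error and should be disregarded: Proposition 3.5 is stated for a step of 1/2, but Lemma 3.4 only covers sufficiently small steps. The complete paper below uses a small step ε throughout, and its main theorems are unchanged.

```latex
\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sub}{\mathcal S}
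\newcommand{\la}{\mathcal L}
\newcommand{\G}{\mathcal G}
\newcommand{\dI}{d_{\mathcal I}}
\newcommand{\dU}{d_{\mathcal U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cells}{Cells}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\chr}{char}

\title[Stability and Universality of Presentation Distances]{Stability and Universality of Presentation Distances for All Numbers of Parameters and All Fields}

\begin{document}

\begin{abstract}
Bjerkevik and Lesnick proved that for one or two parameters and a prime coefficient field, the $p$-presentation distance $\dI^p$ is the largest $\ell^p$-stable distance on persistence modules. We determine what happens when either hypothesis is removed. For $n\geq 2$ parameters, we prove a stability bound with an explicit constant, which is theirs when $n=2$. The constant is attained in characteristic $0$ or at least $n-1$, and it has the right order over every field. On complexes with $m$ cells the optimal Lipschitz constant has order $m^{(n-2)/p}$, so their conjecture of a uniform Lipschitz bound is false for all $n\geq 3$ and $p<\infty$. We describe the distance that is universal in place of $\dI^p$. Finally, we show that for $n\geq 2$, the distance $\dI^p$ dominates every $\ell^p$-stable distance on homology modules over a field $k$ if and only if the prime field of $k$ is existentially closed in $k$. The same criterion applies to the interleaving distance, which is therefore not universal over $\mathbb F_4$, $\R$ or $\mathbb C$.
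\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

Multiparameter persistent homology turns a space filtered by $n$ functions into a diagram of vector spaces indexed by $\R^n$, called a persistence module. A distance on such modules should be stable, so that small changes to the functions lead to nearby modules. Subject to this it should be as large as possible, and a largest stable distance is called \emph{universal}. When changes to the functions are measured in the supremum norm and the coefficient field is prime, the universal distance is the interleaving distance $\dI$, by a theorem of Lesnick \cite{Les}.

The supremum norm cannot tell whether one cell has moved or many. For this reason Bjerkevik and Lesnick \cite{BL} introduced the $p$-presentation distances $\dI^p$, which measure the displacement of generators and relations in the $\ell^p$-norm. Their central theorem establishes stability and universality of $\dI^p$ under two hypotheses: at most two parameters and, for universality, a prime field. This paper settles the questions they left open about both hypotheses.

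\subsection{Stability of the Presentation Distance}

Homology is taken with coefficients in a field $k$, whose prime field we denote by $k_0$. A \emph{distance} is an extended pseudometric on isomorphism classes of modules. Unless stated otherwise, modules are finitely presented.

Let $X$ be a finite CW-complex. A function $f\colon\Cells(X)\to\R^n$ is \emph{monotone} if $f(\sigma)\le f(\tau)$ in the product order whenever the attaching map of $\tau$ meets $\sigma$. The cells with $f(\sigma)\le a$ then form a subcomplex $\Sub(f)_a$, and we obtain persistence modules $H_j\Sub(f)$. We write $\|f\|_p$ for the $\ell^p$-norm of the list of all coordinates of all values of $f$, and $\|f\|_{p,j}$ for the norm of the restriction of $f$ to the $j$-cells.

\begin{definition}[{\cite{Les,BL}}]
Let $p\in[1,\infty]$. A distance $d$ is
\begin{itemize}
\item[(i)] \emph{$p$-stable} if $d(H_j\Sub(f),H_j\Sub(g))\le\|f-g\|_p$ for all $j$ and all monotone functions $f,g$ on a finite CW-complex;
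\item[(ii)] \emph{$p$-stable across degrees with constant $c$} if for all such $f,g$, the sequence $\big(d(H_j\Sub(f),H_j\Sub(g))\big)_{j\ge0}$ has $\ell^p$-norm at most $c\|f-g\|_p$.
\end{itemize}
A distance defined on all modules, finitely presented or not, is \emph{stable} if the inequality in (i) holds with $p=\infty$ for the sublevel filtrations of arbitrary $\R^n$-valued functions on arbitrary topological spaces.
\end{definition}

The definition of $\dI^p$ is recalled in Section~\ref{sec:chains}.

\begin{theorem}[{Bjerkevik and Lesnick \cite[Theorem 1.9]{BL}}]\label{thm:BL}
Let $n\in\{1,2\}$ and $p\in[1,\infty]$. Then $\dI^p$ is $p$-stable, and it is $p$-stable across degrees with constant $n^{1/p}$. If $k$ is prime, it dominates every $p$-stable distance.
\end{theorem}

In \cite[Remark 5.16]{BL} it is conjectured that for each fixed $n\ge3$, stability holds with some larger Lipschitz constant, and the question of a universality theorem for $n\geq 3$ is raised. In \cite[Remark 5.15]{BL} it is asked whether universality holds over all fields when $n=2$. The corresponding question for $\dI$ goes back to \cite{Les}.

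\subsection{Main Results}

Let $r_j(X)$ be the dimension of the space of cellular $j$-cycles of $X$ over $k$. For $n\ge2$ and $r\ge1$, put
\[
\Lambda(n,r)=\binom{r+n-3}{n-2}+(n-2)\binom{r+n-4}{n-2},
\]
and put $\Lambda(n,0)=0$. Thus for $r\geq 1$,
\[
\Lambda(2,r)=1,\qquad \Lambda(3,r)=2r-1,\qquad \Lambda(4,r)=r(3r-1)/2.
\]

\begin{theorem}[Sharp Stability in $n$ Parameters]\label{thm:stability}
Let $n\ge2$ and $p\in[1,\infty)$, and let $k$ be any field.
\begin{itemize}
\item[(i)] For every finite CW-complex $X$, all monotone $f,g\colon\Cells(X)\to\R^n$ and all $j\geq 0$,
\begin{equation}\label{eq:main}
\dI^p(H_j\Sub(f),H_j\Sub(g))^p\le\Lambda(n,r_j(X))\,\|f-g\|_{p,j}^p+\|f-g\|_{p,j+1}^p .
\end{equation}
\item[(ii)] There is an integer $\mu\ge1$, depending only on $n$ and $\chr k$, with the following property. For each $r\ge1$ there are a $2$-dimensional complex $X$ with $(2n-1)r+1$ cells and $r_2(X)=r$, and monotone functions $f\neq g$ that agree away from one $2$-cell, such that
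\begin{align*}
\dI^p(H_2\Sub(f),H_2\Sub(g))&\ge\Lambda(n,\lceil r/\mu\rceil)^{1/p}\,\|f-g\|_p,\\
\dI^p(H_1\Sub(f),H_1\Sub(g))&=\|f-g\|_p .
\end{align*}
If $\chr k=0$ or $\chr k\ge n-1$, then one can take $\mu=1$, and \eqref{eq:main} is an equality in every degree.
\end{itemize}
\end{theorem}

\begin{remarks}\mbox{}
\begin{itemize}
\item[(i)] If $r\geq 1$ bounds all the $r_j(X)$, then \eqref{eq:main} gives the Lipschitz constant $\Lambda(n,r)^{1/p}$ in each degree and $(\Lambda(n,r)+1)^{1/p}$ across degrees. For $n=2$ these are the constants of Theorem~\ref{thm:BL}.
\item[(ii)] For fixed $n$ and $k$, the best Lipschitz constant on complexes with at most $m$ cells is $\Theta(m^{(n-2)/p})$. Hence the conjecture of \cite{BL} fails for all $n\ge3$, all $p<\infty$ and all fields. It fails already for planar graphs; see Example~\ref{ex:graph}.
\item[(iii)] For $p=\infty$ there is nothing to prove, since $\dI^\infty=\dI$ is stable for all $n$.
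\end{itemize}
\end{remarks}

It follows that when $n\geq 3$ and $p<\infty$, no multiple of $\dI^p$ is universal. In Section~\ref{sec:universal} we define a distance $\dU^p$ by allowing linear constraints on the generators of a presentation. Once Theorem~\ref{thm:stability} is known, the following has a short proof.

\begin{theorem}[Universality in $n$ Parameters]\label{thm:universal}
Let $n\ge1$ and $p\in[1,\infty]$.
\begin{itemize}
\item[(i)] Over any field, $\dU^p$ is the largest $p$-stable distance, and it is $p$-stable across degrees with constant $2^{1/p}$.
\item[(ii)] If $k$ is prime, then $\dI\le\dU^p\le\dI^p$. Moreover, $\dU^p=\dI^p$ if and only if $n\le2$ or $p=\infty$.
\end{itemize}
\end{theorem}

We turn to the hypothesis on the field. Call a module \emph{realizable} if it is isomorphic to $M\otimes_{k_0}k$ for a finitely presented module $M$ over $k_0$. These are exactly the modules $H_j\Sub(f)$ of finite complexes (see Lemma~\ref{lem:lift}). The condition of $p$-stability says nothing about other modules, so the question of universality is of interest only for realizable ones (see Remark~\ref{rem:literal}). A field $K$ is \emph{existentially closed} in an extension $L$ if every finite system of polynomial equations over $K$ that has a solution in $L$ has a solution in $K$.

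\begin{theorem}[Universality over Arbitrary Fields]\label{thm:fields}
For any $n\ge2$ and $p\in[1,\infty]$, the following are equivalent:
\begin{itemize}
\item[(i)] $k_0$ is existentially closed in $k$;
\item[(ii)] every $p$-stable distance is at most $\dI^p$ on all pairs of realizable modules;
\item[(iii)] every stable distance is at most $\dI$ on all pairs of realizable modules.
\end{itemize}
\end{theorem}

In characteristic $q>0$, the equation $y(x^q-x)=1$ shows that (i) holds only for $k=\mathbb F_q$. In characteristic $0$, it fails as soon as $k$ contains an irrational algebraic number, and in particular for $\R$ and $\mathbb C$. It holds for $k=\Q(t)$, by specializing $t$.

\subsection{Related Work}

Cellular $\ell^p$-stability in one parameter is due to Skraba and Turner \cite{ST}. Our proof of \eqref{eq:main} follows \cite{ST,BL} in interpolating between $f$ and $g$, and follows \cite{BL} in transporting presentations along grid functions. The proof in \cite{BL} then uses that $2$-parameter cycle modules are free. We replace this by a count of Betti numbers. Behind the count is the description of a cycle module as one vector space with $n$ filtrations, familiar from Klyachko's work on toric bundles \cite{Kly}. Beecher \cite{Bee} gave sharp bounds on the total Betti numbers of a multigraded module; what we need is a bound on those lying in one hyperplane.

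Oudot and Scoccola \cite{OS} bounded $\dI^1$ from below in terms of Betti numbers when $n\le2$, and proved bottleneck stability of signed Betti numbers for all $n$. Our lower bound, Lemma~\ref{lem:rigid}, is only local, but it is exact and holds for all $n$ and $p$. It uses the classical passage from a nonzero determinant to disjoint paths \cite{Lin}. Bjerkevik \cite{Bje} used a related rank argument to obtain matchings from interleavings.

Bjerkevik, Botnan and Kerber \cite{BB18,BBK} proved that computing $\dI$ is NP-hard by encoding linear conditions on a matrix and its inverse into two modules at distance $1$ or $3$. Bjerkevik and Botnan \cite{BB24} extended hardness to $\dI^p$ by showing that many labels must each move by at least $1$, and that one must move further if the conditions cannot be met. Both ideas are used in Section~\ref{sec:fields}. What we add is an encoding of arbitrary polynomial systems that is compatible with field extension. The opposite translation, from interleavings to polynomial systems, is due to Lesnick \cite{Thesis}.

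\subsection{An Application to Computability}

The construction behind Theorem~\ref{thm:fields} is effective. Fix $p\geq 1$ rational or infinite. By Proposition~\ref{prop:gap}, an algorithm that computes $\dI^p$ to any prescribed accuracy on $2$-parameter modules over $\Q$ would decide whether a polynomial has a rational zero. A recent preprint \cite{H10} states that the latter problem is undecidable. Granting that result, neither $\dI$ nor $\dI^p$ is computable over $\Q$. Nothing else in this paper depends on \cite{H10}.

\section{Preliminaries}

\subsection{Modules and Presentations}

An \emph{$\R^n$-module} is a functor from the poset $\R^n$ to $k$-vector spaces, and similarly for $\Z^n$. A matrix whose rows and columns have labels in $\R^n$ is \emph{graded} if, at each nonzero entry, the row label is at most the column label. A \emph{presentation matrix} $P$ is a finite graded matrix. We write $\la(P)$ for its list of row and column labels. The module presented by $P$ has at $a$ the vector space with basis the rows of label at most $a$, modulo the columns of label at most $a$.

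Suppose that $P$ presents $M$ and has underlying unlabeled matrix $T$. Then $\coker T$ is the colimit of $M$, and the image of $M_a$ in $\coker T$ is spanned by the classes of the rows of label at most $a$. If $P'$ presents $M'$ and has underlying matrix $T'$, then every morphism $M\to M'$ lifts to a pair of graded matrices $(B^0,B^1)$ with $B^0T=T'B^1$. Here $B^0$ is labeled by the row labels of $P'$ and $P$, and $B^1$ by their column labels. Conversely, every such pair induces a morphism.

For a field extension $K\subset L$ and an object $M$ over $K$, we write $M_L=M\otimes_KL$. The Noether--Deuring theorem \cite[Theorem 19.25]{Lam} states that finite-dimensional modules over a $K$-algebra are isomorphic if they become isomorphic over $L$. It applies to finite-dimensional vector spaces with finitely many distinguished subspaces, since these are quiver representations. It also applies to finitely presented $\R^n$-modules, since any two of these are determined by their restrictions to a common finite grid.

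\subsection{The Interleaving and Presentation Distances}\label{sec:chains}

Let $\mathbf 1=(1,\dots,1)$. A \emph{$\delta$-interleaving} of $M$ and $N$ consists of natural maps $M_a\to N_{a+\delta\mathbf 1}$ and $N_a\to M_{a+\delta\mathbf 1}$ whose two composites are internal maps of $M$ and $N$. The infimum of the $\delta$ for which one exists is $\dI(M,N)$.

For presentation matrices with the same underlying matrix, put $d^p(P,P')=\|\la(P)-\la(P')\|_p$. Choose any presentation matrices $P_0'$ of $M$ and $P_{l+1}$ of $N$. A \emph{chain} from $M$ to $N$ is a sequence of pairs $(P_i,P_i')_{i=1}^l$ of presentation matrices such that
\begin{itemize}
\item $P_i$ and $P_i'$ have the same underlying matrix $T_i$, for $1\le i\le l$;
\item $P_i'$ and $P_{i+1}$ present isomorphic modules, for $0\le i\le l$.
\end{itemize}
We write $T_0$ and $T_{l+1}$ for the matrices underlying $P_0'$ and $P_{l+1}$. The \emph{cost} of the chain is $\sum_{i=1}^ld^p(P_i,P_i')$, and $\dI^p(M,N)$ is the infimum of the costs of all chains, of all lengths. By \cite[Theorem 1.7\,(i) and Proposition 3.5]{BL},
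\begin{equation}\label{eq:lower}
\dI=\dI^\infty\le\dI^p .
\end{equation}

\subsection{Betti Numbers and Grid Functions}

A $\Z^n$-module $M$ is the same as a $\Z^n$-graded $k[x_1,\dots,x_n]$-module. If it is finitely generated, it has a minimal free resolution, whose term in degree $e$ has rank $\beta_e(M)=\dim\operatorname{Tor}_e(M,k)$. A minimal presentation matrix thus has $\beta_0(M)$ rows and $\beta_1(M)$ columns. For an upset $U\subset\Z^s$ that is bounded below, let $k^U$ be the submodule of the constant module $k$ with support $U$. It is finitely generated, and we write $\beta_e(U)=\beta_e(k^U)$.

A \emph{grid function} is a product $\G\colon\Z^n\to\R^n$ of non-decreasing maps $\G_i\colon\Z\to\R$ that are unbounded above and below.

\begin{lemma}[{cf.\ \cite[Section 2.6]{BL}}]\label{lem:grid}
Let $\rho\colon\Cells(X)\to\Z^n$ be monotone, and let $P$ present the $\Z^n$-module $a\mapsto H_j(\Sub(\rho)_a)$. Applying a grid function $\G$ to the labels of $P$ gives a presentation matrix of $H_j\Sub(\G\circ\rho)$.
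\end{lemma}

\begin{proof}
For $a\in\R^n$, define $\bar a\in\Z^n$ by $\bar a_i=\max\{l\mid\G_i(l)\le a_i\}$. Then $\G(b)\le a$ if and only if $b\le\bar a$. So both modules are $a\mapsto H_j(\Sub(\rho)_{\bar a})$.
\end{proof}

\subsection{Filtered Vector Spaces}

A \emph{filtration} of a finite-dimensional vector space $V$ is a family of subspaces of the form $F(t)=\spn\{v_\alpha\mid\lambda_\alpha\le t\}$, where $(v_\alpha)$ is a basis of $V$ and $\lambda_\alpha\in\R$. We call such a basis \emph{adapted} to $F$, and we call $\lambda_\alpha$ the \emph{level} of $v_\alpha$. The levels, listed in non-decreasing order, depend only on $F$ and form its \emph{jump vector}.

\section{Stability in $n$ Parameters}

We first outline the proof of Theorem~\ref{thm:stability}. Moving one coordinate of a $j$-cell moves all the generators and relations of the cycle module that lie in one hyperplane. These are counted by the Betti numbers of an upset in $\Z^{n-1}$, which we bound by induction. For the lower bound, we show that no chain performs a small move of this kind more cheaply than the minimal presentation does. The following example shows the effect of a third parameter.

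\begin{example}\label{ex:graph}
Let $X=K_{2,r+1}$, the planar graph made of $r+1$ paths of length two with common endpoints. Choose edges $\sigma_0,\dots,\sigma_r$, one on each path. Put
\[
f(\sigma_0)=(1,0,0),\qquad f(\sigma_i)=(0,i,r+1-i)\quad(1\le i\le r),
\]
and let $f$ vanish on all other cells. Let $g$ agree with $f$ except that $g(\sigma_0)=(1-\eps,0,0)$, where $0<\eps\le1/(2r)$. The edge $\sigma_0$ lies on a cycle of $\Sub(f)_{(1,b)}$ exactly when $b$ is in the upset generated by the points $(i,r+1-i)$. This staircase has $\beta_0=r$ and $\beta_1=r-1$. Proposition~\ref{prop:onecell} below therefore gives, over every field,
\[
\dI^p(H_1\Sub(f),H_1\Sub(g))=(2r-1)^{1/p}\,\|f-g\|_p .
\]
Appending zero coordinates gives the same equality for every $n\ge3$.
\end{example}

\subsection{Proof of Stability}

Let $\rho\colon\Cells(X)\to\Z^n$ be monotone, and let $Z$ be the $\Z^n$-module whose value at $a$ is the space of $j$-cycles of $\Sub(\rho)_a$. Fix a coordinate $i$. For $l\in\Z$ and $b\in\Z^{n-1}$, let $(l,b)$ be the point obtained from $b$ by inserting $l$ in position $i$. For a $j$-cell $\sigma$, define the upset
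\[
U_i(\sigma)=\{b\in\Z^{n-1}\mid \sigma\text{ has nonzero coefficient in some }z\in Z_{(\rho_i(\sigma),b)}\}.
\]

\begin{lemma}\label{lem:slice}
Let $\nu$ be the number of rows and columns of a minimal presentation matrix of $Z$ whose label has $i^{\mathrm{th}}$ coordinate $l$. If no $j$-cell has $\rho_i(\sigma)=l$, then $\nu=0$. If exactly one $j$-cell $\sigma$ does, then $\nu=\beta_0(U_i(\sigma))+\beta_1(U_i(\sigma))$.
\end{lemma}

\begin{proof}
Let $F_\bullet$ be a minimal free resolution of $Z$. The internal maps of $Z$ are injective, so $x_i$ is a non-zero-divisor on $Z$. Hence $F_\bullet/x_iF_\bullet$ is a minimal free resolution of $Z/x_iZ$ over the polynomial ring in the other variables. It splits as a direct sum according to the $i^{\mathrm{th}}$ coordinate of the grading. The summand indexed by $l$ has one basis element for each basis element of $F_\bullet$ with $i^{\mathrm{th}}$ coordinate $l$, and it resolves the module
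\[
b\longmapsto Z_{(l,b)}/Z_{(l-1,b)} .
\]
In the first case this module is zero. In the second case, taking the coefficient of $\sigma$ identifies it with $k^{U_i(\sigma)}$.
\end{proof}

For $s\geq 1$, let $u(d,s)$ be the number of monomials of degree $d$ in $s$ variables, so that $u(d,s)=0$ for $d<0$. It is non-decreasing in $d$, and for $s\ge2$ it satisfies $u(d,s)=u(d-1,s)+u(d,s-1)$. We have
\[
\Lambda(n,r)=u(r-1,n-1)+(n-2)\,u(r-2,n-1).
\]

\begin{lemma}\label{lem:betti}
Let $A$ be a possibly empty affine space of dimension at most $d$, and let $s\ge1$. For $1\le i\le s$, let $(A^i_l)_{l\in\Z}$ be an increasing family of possibly empty affine subspaces, empty for small $l$ and equal to $A$ for large $l$. Then the upset $U=\{b\in\Z^s\mid\bigcap_iA^i_{b_i}\ne\emptyset\}$ satisfies
\[
\beta_0(U)\le u(d,s),\qquad\beta_1(U)\le(s-1)\,u(d-1,s).
\]
\end{lemma}

\begin{proof}
We may assume $A\neq\emptyset$, and we use induction on $d+s$. If $d=0$ or $s=1$, then $U$ has a least element, so $\beta_0(U)=1$ and $\beta_1(U)=0$.

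Otherwise, let $l$ be least with $A^s_l=A$, and put $A'=A^s_{l-1}$. This space is empty or has dimension at most $d-1$. Intersect the $s$ families with $A'$, and let $U'\subset U$ be the resulting upset. Let $W$ and $W'$ be the upsets in $\Z^{s-1}$ defined by the first $s-1$ families in $A$ and in $A'$. Put $\widetilde W=W\times\Z_{\ge l}$ and $\widetilde W'=W'\times\Z_{\ge l}$. These have the same Betti numbers as $W$ and $W'$.

In the region $b_s<l$ we have $A^s_{b_s}\subset A'$, so $U$ and $U'$ agree there. In the region $b_s\ge l$ the last family imposes no condition, so $U$ agrees with $\widetilde W$ and $U'$ agrees with $\widetilde W'$. Thus $U=U'\cup\widetilde W$ and $U'\cap\widetilde W=\widetilde W'$, which gives an exact sequence
\[
0\to k^{\widetilde W'}\to k^{U'}\oplus k^{\widetilde W}\to k^U\to0 .
\]
The long exact sequence for $\operatorname{Tor}$ and the induction hypothesis give
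\begin{align*}
\beta_0(U)&\le\beta_0(U')+\beta_0(W)\le u(d-1,s)+u(d,s-1)=u(d,s),\\
\beta_1(U)&\le\beta_1(U')+\beta_1(W)+\beta_0(W')\\
&\le(s-1)\,u(d-2,s)+(s-2)\,u(d-1,s-1)+u(d-1,s-1)\\
&=(s-1)\,u(d-1,s).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}\,(i)]
Write $r=r_j(X)$ and $h_t=(1-t)f+tg$. Divide $[0,1]$ into finitely many closed intervals such that on the interior of each, every coordinate of every difference $h_t(\sigma)-h_t(\tau)$ has constant sign. The $p^{\mathrm{th}}$ root of the right side of \eqref{eq:main} is homogeneous of degree one in $f-g$. So by the triangle inequality, it suffices to prove \eqref{eq:main} for the two ends of one interval.

Take $t$ in the interior of that interval. For each $i$, order the cells by the $i^{\mathrm{th}}$ coordinate of $h_t$, breaking ties first by dimension and then arbitrarily. Let $\rho_i(\sigma)$ be the position of $\sigma$ in this order. Then $\rho$ is monotone and each $\rho_i$ is injective. At both ends of the interval, the $i^{\mathrm{th}}$ coordinate is still non-decreasing along this order. We may therefore assume that $f=\G\circ\rho$ and $g=\G'\circ\rho$ for grid functions $\G$ and $\G'$.

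Let $P$ be a minimal presentation matrix of the module $Z$ of $j$-cycles of $\rho$. Fix $i$ and a $j$-cell $\sigma$. Let $A$ be the set of $j$-cycles that have coefficient $1$ on $\sigma$ and are supported on cells $\tau$ with $\rho_i(\tau)\le\rho_i(\sigma)$. It is empty or an affine space of dimension at most $r-1$. For $i'\neq i$, let $A^{i'}_l$ consist of the elements of $A$ supported on cells with $\rho_{i'}(\tau)\le l$. The upset defined by these $n-1$ families is $U_i(\sigma)$. By Lemmas~\ref{lem:slice} and~\ref{lem:betti}, at most $\Lambda(n,r)$ labels of $P$ have $i^{\mathrm{th}}$ coordinate $\rho_i(\sigma)$. By Lemma~\ref{lem:slice}, the $i^{\mathrm{th}}$ coordinate of every label of $P$ has this form for some $j$-cell $\sigma$. Hence
\[
\|\G\circ\la(P)-\G'\circ\la(P)\|_p^p\le\Lambda(n,r)\,\|f-g\|_{p,j}^p .
\]

For each $(j+1)$-cell $\tau$, append to $P$ a column with label $\rho(\tau)$ that expresses $\partial\tau\in Z_{\rho(\tau)}$ in the generators. The result presents the $j^{\mathrm{th}}$ homology of $\Sub(\rho)$ over $\Z^n$. By Lemma~\ref{lem:grid}, applying $\G$ and $\G'$ gives presentations of $H_j\Sub(f)$ and $H_j\Sub(g)$ with the same underlying matrix. The new columns contribute $\|f-g\|^p_{p,j+1}$, and \eqref{eq:main} follows.
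\end{proof}

\subsection{Tightness}

A lower bound on $\dI^p$ must hold for every chain, including those that pass through large non-minimal presentations. The next lemma provides one for small moves.

\begin{lemma}\label{lem:rigid}
Let $P$ be a minimal presentation matrix of a $\Z^n$-module $Z$ whose internal maps are injective. Let $P'$ be a presentation matrix with the same underlying matrix and with real labels, such that $\la(P')\le\la(P)$ and $d^p(P,P')\le1$. Then the $\R^n$-modules $M$ and $N$ presented by $P$ and $P'$ satisfy
\[
\dI^p(M,N)=d^p(P,P').
\]
\end{lemma}

\begin{proof}
It suffices to show that any chain $(P_i,P_i')_{i=1}^l$ from $M$ to $N$ of cost less than $1$ has cost at least $d^p(P,P')$. Take $P_0'=P$ and $P_{l+1}=P'$, and put $\Delta_i=\la(P_i)-\la(P_i')$. For $0\le i\le l$, choose an isomorphism from the module presented by $P_{i+1}$ to the module presented by $P_i'$. Lift it to graded matrices with $B_i^0T_{i+1}=T_iB_i^1$. Let $B_i=B_i^0\oplus B_i^1$, and let
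\[
B=B_0B_1\cdots B_l=B^0\oplus B^1 .
\]
This is a square matrix indexed by the set $E$ of rows and columns of $P$.

Call a sequence of indices $\alpha_0,\dots,\alpha_{l+1}$ a \emph{path} if $(B_i)_{\alpha_i\alpha_{i+1}}\ne0$ for all $i$. Along a path we have $\la(P_i')_{\alpha_i}\le\la(P_{i+1})_{\alpha_{i+1}}$. Adding these inequalities gives
\begin{equation}\label{eq:path}
\la(P)_{\alpha_0}-\la(P')_{\alpha_{l+1}}\le\sum_{i=1}^l\Delta_i(\alpha_i).
\end{equation}
Each coordinate on the right is less than $1$. Since $\la(P')\le\la(P)$ and $P$ has integer labels, it follows that
\begin{equation}\label{eq:order}
\la(P)_{\alpha_0}\le\la(P)_{\alpha_{l+1}} .
\end{equation}

We claim that $B$ is invertible. Every nonzero entry of $B$ comes from a path, so by \eqref{eq:order} the pair $(B^0,B^1)$ is graded for the labels of $P$ on both sides. It therefore induces an endomorphism of $Z$. On the colimit $\coker T_0$, this endomorphism is a composite of isomorphisms. Each $Z_a$ is finite-dimensional and embeds in the colimit, so the endomorphism is an automorphism. By Nakayama's lemma, a lift of an automorphism to a minimal presentation is invertible. This proves the claim.

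Expand $\det B\neq 0$ by the Cauchy--Binet formula. There are index sets $E=E_0,E_1,\dots,E_{l+1}=E$ of equal size such that the minor of $B_i$ on $E_i\times E_{i+1}$ is nonzero for each $i$. Choose a nonzero term in each of these minors. We obtain bijections $\pi_i\colon E\to E_i$, with $\pi_0$ the identity, such that $\pi_0\alpha,\dots,\pi_{l+1}\alpha$ is a path for every $\alpha\in E$.

The map $\pi=\pi_{l+1}$ is a permutation of $E$, and $\la(P)_\alpha\le\la(P)_{\pi\alpha}$ for all $\alpha$ by \eqref{eq:order}. Summing over $\alpha$ shows that these are equalities. Now \eqref{eq:path} gives
\[
0\le\la(P)_{\pi\alpha}-\la(P')_{\pi\alpha}\le\sum_{i=1}^l\Delta_i(\pi_i\alpha)\qquad(\alpha\in E).
\]
Since each $\pi_i$ is injective, Minkowski's inequality yields
\[
d^p(P,P')\le\sum_{i=1}^l\|\Delta_i\circ\pi_i\|_p\le\sum_{i=1}^l\|\Delta_i\|_p,
\]
and the last sum is the cost of the chain.
\end{proof}

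\begin{proposition}\label{prop:onecell}
Let $X$ have dimension $j$, and let $f\colon\Cells(X)\to\Z^n$ be monotone. Let $\sigma$ be a $j$-cell such that no other cell has first coordinate $f_1(\sigma)$. Put $\nu=\beta_0(U)+\beta_1(U)$, where $U=U_1(\sigma)$ is defined using $f$. Let $p<\infty$, and let $g$ be obtained from $f$ by lowering $f_1(\sigma)$ by $\eps$, where $0<\eps<1$ and $\eps\nu^{1/p}\le1$. Then $g$ is monotone, and
\[
\dI^p(H_j\Sub(f),H_j\Sub(g))=\nu^{1/p}\,\|f-g\|_p .
\]
\end{proposition}

\begin{proof}
We have $g=\G\circ f$, where the grid function $\G$ lowers a first coordinate equal to $f_1(\sigma)$ by $\eps$ and changes nothing else. So $g$ is monotone. In the top dimension, homology equals the cycle module $Z$, whose internal maps are injective. Let $P$ be a minimal presentation matrix of $Z$, and let $P'$ be obtained by applying $\G$ to its labels. By Lemma~\ref{lem:grid}, these present the two homology modules. By Lemma~\ref{lem:slice}, $d^p(P,P')=\eps\nu^{1/p}\le1$. Now apply Lemma~\ref{lem:rigid}.
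\end{proof}

It remains to find a cell whose upset is as complicated as Lemma~\ref{lem:betti} allows. When $\mu=1$, the filtrations below are the classical osculating flags of a rational normal curve.

\begin{proof}[Proof of Theorem~\ref{thm:stability}\,(ii)]
Choose pairwise coprime polynomials $q_2,\dots,q_n\in k_0[t]$ of a common degree $\mu\geq 1$, for instance powers of distinct monic irreducibles. If $k_0$ has at least $n-1$ elements, take $\mu=1$. Let $V$ be the space of polynomials of degree less than $r$, and for $l\in\Z$ put
\[
V^1_l=\{v\in V\mid\deg v\le r-1+l\},\qquad
V^i_l=\{v\in V\mid q_i^{\max(-l,0)}\text{ divides }v\}
\]
for $2\le i\le n$. These are $n$ filtrations with levels in $\{1-r,\dots,0\}$. Choose an adapted basis over $k_0$ for each, using the monomials for the first and integer polynomials if $k_0=\Q$. Together these form a basis of $V^n$. With respect to it and the monomial basis of $V^{n-1}$, the map
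\[
\partial\colon V^n\to V^{n-1},\qquad(v_1,\dots,v_n)\mapsto(v_2-v_1,\dots,v_n-v_1),
\]
is represented by the image of an integer matrix. Let $X$ be a complex with one vertex, $(n-1)r$ edges and $nr$ two-cells that has this boundary matrix. Then $r_2(X)=r$.

For a $2$-cell corresponding to a vector of the $i^{\mathrm{th}}$ basis, let $f_i$ be the level of that vector. Let all remaining coordinates of $f$, on all cells, be $-r-2$. Then $f$ is monotone, and the $2$-cycles of $\Sub(f)_a$ for $a\in\Z^n$ are identified with $\big(\bigcap_iV^i_{a_i}\big)\otimes k$. Let $\sigma$ be the cell of the vector $t^{r-1}$ in the first basis. It is the only cell with first coordinate $0$. Let $g$ be as in Proposition~\ref{prop:onecell}, with $\eps\le\frac12$.

A point $b=(b_2,\dots,b_n)$ lies in $U=U_1(\sigma)$ exactly when $\prod_iq_i^{\max(-b_i,0)}$ divides a polynomial of degree $r-1$. With $r'=\lceil r/\mu\rceil$, this says that
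\[
U=\Big\{b\;\Big|\;\sum_i\max(-b_i,0)\le r'-1\Big\}.
\]
The minimal elements of $U$ are the points $b\le0$ with coordinate sum $1-r'$, so $\beta_0(U)=u(r'-1,n-1)$. Now let $b\le0$ have coordinate sum $2-r'$. Exactly $n-1$ minimal elements lie below $b$, and at most one lies below any $b'<b$. So the kernel of the minimal free cover of $k^U$ has dimension $n-2$ at $b$ and vanishes strictly below $b$. Hence $\beta_1(U)\ge(n-2)\,u(r'-2,n-1)$. Proposition~\ref{prop:onecell} now gives the claim about $H_2$.

For $H_1$, put $a(s)=(s,s-r-1,\dots,s-r-1)$. For all $s\in[-1,0)$, the complex $\Sub(f)_{a(s)}$ is the same complex $Y$, consisting of the $1$-skeleton and the cells of the first basis other than $\sigma$. On the other hand, $\Sub(g)_{a(-\eps)}=Y\cup\sigma$. Since $\partial$ is injective on the first copy of $V$, we have $\dim H_1(Y\cup\sigma)<\dim H_1(Y)$. A $\delta$-interleaving with $\delta<\eps$ would factor the identity of $H_1(Y)$ through $H_1(Y\cup\sigma)$, which is impossible. By \eqref{eq:lower}, the distance in degree $1$ is at least $\eps=\|f-g\|_p$. By \eqref{eq:main} it is at most $\eps$.

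If $\mu=1$, these bounds match \eqref{eq:main} in degrees $1$ and $2$. In all other degrees both sides vanish.
\end{proof}

\section{The Universal $p$-Stable Distance}\label{sec:universal}

In Example~\ref{ex:graph}, one edge is shared by many generators, and a presentation pays for each of them. Linear constraints on the generators allow this sharing to be recorded.

\begin{definition}
A \emph{constrained presentation} is a pair $(D,P)$ of finite integer matrices with $DP=0$, where $P$ is graded and $D$ is unlabeled. Let $C_a$ be the $k$-vector space with basis the rows of $P$ of label at most $a$. The pair presents the module
\[
a\longmapsto\{v\in C_a\mid Dv=0\}\big/\spn\{\text{columns of $P$ of label at most }a\}.
\]
Define $\dU^p$ by chains as in Section~\ref{sec:chains}, using pairs $(D,P)$ and $(D,P')$ that differ only in their labels, at cost $d^p(P,P')$. The empty chain joins isomorphic modules, and the distance is infinite if there is no chain.
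\end{definition}

The next lemma extends the lifting result \cite[Lemma 5.14]{BL}.

\begin{lemma}\label{lem:lift}
Let $(D,P)$ and $(D,P')$ differ only in their labels. There are monotone functions $f,g$ on a finite CW-complex such that the two pairs present $H_3\Sub(f)$ and $H_3\Sub(g)$, and $\|f-g\|_p=d^p(P,P')$.
\end{lemma}

\begin{proof}
Take a wedge of $2$-spheres, one for each row of $D$, and attach $3$-cells with boundary matrix $D$. For a column $z$ of $P$, let $X_z$ consist of the $2$-skeleton and the $3$-cells in the support of $z$. Since $Dz=0$, we have $z\in H_3(X_z;\Z)$. The space $X_z$ is simply connected, so the Hurewicz map $\pi_3(X_z)\to H_3(X_z;\Z)$ is onto. Attach a $4$-cell along a map $S^3\to X_z$ representing $z$.

Let $f$ and $g$ assign to the $3$-cells and $4$-cells their labels in $P$ and $P'$. On the $2$-skeleton, let both be equal to one common lower bound of all the labels. Both functions are monotone because $P$ and $P'$ are graded. The two assertions follow from the cellular chain complex.
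\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
For monotone $f$, the integral boundary matrices $(\partial_j,\partial_{j+1})$, with labels given by $f$, form a constrained presentation of $H_j\Sub(f)$. So $\dU^p(H_j\Sub(f),H_j\Sub(g))$ is at most the $\ell^p$-norm of $f-g$ on the cells of dimensions $j$ and $j+1$. Each cell is counted in at most two degrees, which gives both stability statements. If $d$ is $p$-stable, then Lemma~\ref{lem:lift} bounds $d$ by the cost of each step of a chain, so $d\le\dU^p$. This proves (i).

Since $\dI$ is $p$-stable, we have $\dI\le\dU^p$. If $k$ is prime, any matrix over $k$ can be replaced by an integer matrix with the same zero entries, by lifting or by clearing denominators. Taking $D$ to have no rows then gives $\dU^p\le\dI^p$. By (i), equality holds exactly when $\dI^p$ is $p$-stable. This is so if $n\le2$ or $p=\infty$, by Theorem~\ref{thm:BL} and \eqref{eq:lower}. It fails otherwise, by Example~\ref{ex:graph}.
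\end{proof}

\section{Universality over Non-Prime Fields}\label{sec:fields}

Homology over $k$ is obtained from homology over $k_0$ by extending scalars. So for $n=2$, the presentation distance computed over $k_0$ gives a $p$-stable distance over $k$. Theorem~\ref{thm:fields} thus comes down to whether extending scalars can shorten a chain. We answer this with the following result.

\begin{proposition}\label{prop:gap}
Let $\Sigma$ be a finite system of polynomial equations over a field $K$. One can construct $2$-parameter modules $M,N$ over $K$ and an integer $w\ge1$ such that for every extension $L$ of $K$ and every $p\in[1,\infty]$,
\begin{align*}
\dI^p(M_L,N_L)&\le\|(1,1,\dots,1)\|_p&&\text{if $\Sigma$ has a solution in $L$,}\\
\dI^p(M_L,N_L)&\ge\|(3,1,\dots,1)\|_p&&\text{otherwise,}
\end{align*}
where both vectors have length $w$.
\end{proposition}

\subsection{From Equations to Subspaces}

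\begin{lemma}\label{lem:encode}
From $\Sigma$ one can construct a nonzero finite-dimensional $K$-vector space $V$ with subspaces $A_1,B_1,\dots,A_s,B_s$ such that, for every extension $L$, the system $\Sigma$ has a solution in $L$ if and only if some automorphism $\phi$ of $V_L$ satisfies
\begin{equation}\label{eq:conditions}
\phi A_i\subset B_i\quad(i<s),\qquad B_s\subset\phi A_s .
\end{equation}
Here the subspaces are extended to $L$.
\end{lemma}

\begin{proof}
After introducing variables for products, we may assume that $\Sigma$ consists of equations $q=0$ of the form
\[
q=c+\sum_ac_ax_a+\sum_{a,b}c_{ab}x_ax_b
\]
in variables $x_1,\dots,x_m$. Let $R$ be the free associative $K$-algebra on $t_1,\dots,t_m$, modulo all words of length three. Let $\hat q\colon R\to K$ be the linear map sending the basis elements $1,t_a,t_at_b$ to $c,c_a,c_{ab}$. Put $R_\Sigma=\bigcap_q\ker\hat q$ and $R_1=\spn\{1,t_1,\dots,t_m\}$.

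Over $L$, the units in $R_1$ are the elements $u=\gamma(1-\sum_ax_at_a)$ with $\gamma\in L^\times$ and $x\in L^m$. For such $u$,
\[
u^{-1}=\gamma^{-1}\Big(1+\sum_ax_at_a+\sum_{a,b}x_ax_bt_at_b\Big),\qquad\hat q(u^{-1})=\gamma^{-1}q(x).
\]
So $\Sigma$ has a solution in $L$ exactly when, over $L$, some unit $u\in R_1$ has $u^{-1}\in R_\Sigma$.

Let $V=R\oplus R$. For the first pairs, let $A_i=B_i$ run through $R\oplus0$, $0\oplus R$, and the graphs $\{(y,yz)\mid y\in R\}$ for $z\in\{1,t_1,\dots,t_m\}$. An automorphism preserves these exactly when it has the form $\psi\oplus\psi$, where $\psi$ commutes with right multiplication. This means that $\psi$ is left multiplication by a unit $u$. Next take the pair $(A_{s-1},B_{s-1})=(K1\oplus0,\,R_1\oplus0)$, whose condition is $u\in R_1$. Finally take $(A_s,B_s)=(R_\Sigma\oplus0,\,K1\oplus0)$, whose condition is $u^{-1}\in R_\Sigma$.
\end{proof}

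\subsection{From Subspaces to Modules}\label{sec:modules}

Let $F=(F_1,\dots,F_s)$ be filtrations of $V$ with levels in $[0,3]$, and put $a_i=(4i,-4i)$. We define a presentation matrix as follows. Choose a basis adapted to each $F_i$. These bases together form a basis of $V^s$, which indexes the rows. A vector of level $t$ in the $i^{\mathrm{th}}$ basis has label $a_i+(t,0)$. The columns are a basis of the kernel of the sum map $V^s\to V$, all with label $(4s+4,0)$.

The module $M(F)$ so presented equals $V$ above $(4s+4,0)$. At any other point $(x,y)$, it equals $\bigoplus_{i:\,y\ge-4i}F_i(x-4i)$. Its internal maps are inclusions and sums, so it does not depend on the bases. Its colimit is $V$, and
\begin{equation}\label{eq:recover}
M(F)_{a_i+t\mathbf 1}=F_i(t)\qquad(0\le t\le3).
\end{equation}

To bound the distance between two such modules from below, we use the following invariant. For a filtration $F$ of $V$ and a subspace $C$, let $J_C(F)\in\R^{\dim V}$ be the jump vector of the filtration $F\cap C$ of $C$, followed by the jump vector of the filtration $(F+C)/C$ of $V/C$.

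\begin{lemma}\label{lem:jump}
Let $v_1,\dots,v_m$ span $V$, and for $\lambda\in\R^m$ put $F_\lambda(t)=\spn\{v_\alpha\mid\lambda_\alpha\le t\}$. Then $\lambda\mapsto J_C(F_\lambda)$ is $1$-Lipschitz for the $\ell^p$-norms.
\end{lemma}

\begin{proof}
Put $W_\alpha=\spn\{v_1,\dots,v_\alpha\}$. In the identity
\[
\dim W_\alpha=\dim(W_\alpha\cap C)+\dim\big((W_\alpha+C)/C\big),
\]
passing from $\alpha-1$ to $\alpha$ increases at most one term on the right, and by at most one. On the cone $\lambda_1\le\dots\le\lambda_m$, the vector $J_C(F_\lambda)$ lists the $\lambda_\alpha$ at which the first term increases, followed by those at which the second does. So on this cone the map selects distinct coordinates, and is $1$-Lipschitz. The same holds for every ordering of the indices. Any line segment splits into finitely many pieces that each lie in one of these cones.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
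Take $V,A_i,B_i$ from Lemma~\ref{lem:encode}. For a subspace $A$ and $c\in\{0,1\}$, let $\Phi(A,c)$ be the filtration equal to $0$ for $t<c$, to $A$ for $c\le t<c+2$, and to $V$ for $t\ge c+2$. Put
\begin{align*}
F_i&=\Phi(A_i,0),&G_i&=\Phi(B_i,1)\qquad(i<s),\\
F_s&=\Phi(A_s,1),&G_s&=\Phi(B_s,0).
\end{align*}
Let $M=M(F)$, $N=M(G)$ and $w=s\dim V$. From here on we work over $L$ and omit the subscript.

Suppose that $\phi$ satisfies \eqref{eq:conditions}. For each $i$, one of $\phi A_i$ and $B_i$ contains the other, so some basis is adapted to both $\phi F_i$ and $G_i$. The two levels of a basis vector are $\{0,1\}$ if it lies in the smaller subspace, $\{1,2\}$ if it lies only in the larger, and $\{2,3\}$ otherwise. These bases give presentations of $M(\phi F)\cong M$ and of $N$ with the same underlying matrix. Each of the $w$ row labels moves by $1$ in one coordinate, and the column labels agree. This proves the first inequality.

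Suppose now that $\Sigma$ has no solution, and consider any chain from $M$ to $N$. Choose isomorphisms at its junctions. These identify all the spaces $\coker T_i$ with the colimit $V$ of $M$. In particular, they give an isomorphism $\phi\colon V\to V$ from the colimit of $M$ to the colimit of $N$.

Let $P$ be a presentation matrix in the chain. Its rows give vectors $v_\alpha$ spanning $V$. Let $\kappa\colon\R\to[0,3]$ be the nearest-point map. For a row $\alpha$ with label $(x,y)$, put
\[
\lambda_{i\alpha}=\max\{\kappa(x-4i),\kappa(y+4i)\},\qquad F_i^P(t)=\spn\{v_\alpha\mid\lambda_{i\alpha}\le t\}.
\]
The space $F_i^P(t)$ is $0$ for $t<0$ and $V$ for $t\ge3$. For $0\le t<3$, it is the image in $V$ of the presented module at $a_i+t\mathbf 1$. So $F_i^P$ does not change at a junction. By \eqref{eq:recover}, it is $F_i$ at the start of the chain and $\phi^{-1}G_i$ at the end.

Put $C_i=A_i$ for $i<s$ and $C_s=\phi^{-1}B_s$, and let
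\[
J(P)=\big(J_{C_i}(F_i^P)\big)_{i=1}^s\in\R^w .
\]
The intervals $[4i,4i+3]$ are disjoint, so
\[
\sum_i|\kappa(x-4i)-\kappa(x'-4i)|\le|x-x'|,
\]
and similarly for $y$. Since $|\max(a,b)-\max(a',b')|\le\|(a-a',b-b')\|_p$, the map from $(x,y)$ to $(\lambda_{i\alpha})_i$ is $1$-Lipschitz for the $\ell^p$-norms. Lemma~\ref{lem:jump} now gives $\|J(P)-J(P')\|_p\le d^p(P,P')$ for each step $(P,P')$. Hence the cost of the chain is at least
\begin{equation}\label{eq:ends}
\Big\|\big(J_{C_i}(F_i)-J_{C_i}(\phi^{-1}G_i)\big)_{i=1}^s\Big\|_p .
\end{equation}

For $i<s$, the first block of $J_{C_i}(F_i)$ consists of zeros and the second of twos. The entries of $J_{C_i}(\phi^{-1}G_i)$ lie in $\{1,3\}$, and its first block contains a $3$ unless $\phi A_i\subset B_i$. For $i=s$ the two vectors exchange roles, and there is a $3$ in the first block unless $B_s\subset\phi A_s$. So all $w$ differences in \eqref{eq:ends} have absolute value at least $1$. Since $\phi$ violates \eqref{eq:conditions}, one of them has absolute value $3$.
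\end{proof}

\subsection{Proof of the Universality Criterion}

\begin{lemma}\label{lem:descent}
If $K$ is existentially closed in $L$, then $\dI^p(M_L,N_L)=\dI^p(M,N)$ for all finitely presented $\R^n$-modules $M,N$ over $K$.
\end{lemma}

\begin{proof}
A chain over $K$ is also a chain over $L$. Conversely, take a chain over $L$, with $P_0'$ and $P_{l+1}$ chosen over $K$. The matrices $P_i'$ and $P_{i+1}$ present isomorphic modules exactly when there are graded matrices $B^0,B^1,C^0,C^1,H,H'$ with
\begin{align*}
B^0T_{i+1}&=T_iB^1,&B^0C^0-I&=T_iH,\\
C^0T_i&=T_{i+1}C^1,&C^0B^0-I&=T_{i+1}H'.
\end{align*}
Fix all labels and the matrices $T_0$ and $T_{l+1}$, and regard all other matrix entries as unknowns. Being graded means that certain entries vanish. We thus have a finite polynomial system over $K$ with a solution in $L$. A solution in $K$ gives a chain over $K$ with the same labels, and hence the same cost.
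\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fields}]
Assume (i), and let $d$ be $p$-stable over $k$. Then $(M,N)\mapsto d(M_k,N_k)$ is $p$-stable over $k_0$. Theorem~\ref{thm:universal} and Lemma~\ref{lem:descent} give
\[
d(M_k,N_k)\le\dI^p(M,N)=\dI^p(M_k,N_k),
\]
which is (ii). A monotone function defines a function on the underlying space that is constant on open cells. So a stable distance is $\infty$-stable, and the case $p=\infty$ gives (iii).

Now assume that (i) fails. Choose a system $\Sigma$ over $k_0$ that has a solution in $k$ but none in $k_0$. Let $M$ and $N$ be the modules constructed in Proposition~\ref{prop:gap}. If $n>2$, append zero coordinates to their labels and to the points $a_i$. Then $\dI^p(M_k,N_k)\le\|(1,\dots,1)\|_p$ and $\dI(M_k,N_k)\le1$.

\emph{Failure of} (ii). For a finitely presented module $Y$ over $k_0$, let $\pi Y$ be the $2$-parameter module obtained by fixing the last $n-2$ coordinates at sufficiently large values. Put
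\[
d(Y_k,Y'_k)=\dI^p(\pi Y,\pi Y'),
\]
computed over $k_0$. This is well defined by the Noether--Deuring theorem. Let $d$ be $\infty$ when exactly one argument is realizable, and $0$ when neither is. Over $k_0$ we have $\pi H_j\Sub(f)=H_j\Sub(f_1,f_2)$, so $d$ is $p$-stable by Theorem~\ref{thm:BL}. By Proposition~\ref{prop:gap},
\[
d(M_k,N_k)\ge\|(3,1,\dots,1)\|_p>\dI^p(M_k,N_k).
\]

\emph{Failure of} (iii). Here the distance must be defined on modules that are not finitely presented, so we first pass to finite-dimensional data. Let $\mathcal A$ be the class of all modules $Y$ over $k_0$ whose colimit $V^Y$ is finite-dimensional. For $1\le i\le s$ and $t\in\R$, let $F_i^Y(t)$ be the image of $Y_{a_i+t\mathbf 1}$ in $V^Y$. For $Y,Y'\in\mathcal A$, let $d_0(Y,Y')$ be the infimum of the $\delta\ge0$ for which some isomorphism $\phi\colon V^Y\to V^{Y'}$ satisfies
\[
\phi F_i^Y(t)\subset F_i^{Y'}(t+\delta)\quad\text{and}\quad F_i^{Y'}(t)\subset\phi F_i^Y(t+\delta)\qquad\text{for all }i,t.
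\]
This is a distance on $\mathcal A$. A $\delta$-interleaving induces such a $\phi$, so $d_0\le\dI$.

Only finitely many pairs $(F_i^Y(t),F_i^{Y'}(t))$ occur. So if $Y_k\cong Y'_k$, the Noether--Deuring theorem gives $d_0(Y,Y')=0$. We may therefore define $d(Y_k,Y'_k)=d_0(Y,Y')$ for $Y,Y'\in\mathcal A$. Let $d$ be $\infty$ when exactly one argument has this form, and $0$ when neither does.

Let $f,g$ be functions on a space with $\delta=\|f-g\|_\infty<\infty$. Their homology modules over $k_0$ are $\delta$-interleaved, and so have isomorphic colimits. If these are finite-dimensional, then $d\le\delta$ on the homology modules over $k$. Otherwise $d=0$ on them. Thus $d$ is stable.

Finally, suppose that $d_0(M,N)<3$. Setting $t=0$ and using \eqref{eq:recover}, we obtain a map $\phi$ over $k_0$ that satisfies \eqref{eq:conditions}. This contradicts the choice of $\Sigma$. Hence $d(M_k,N_k)\ge3>\dI(M_k,N_k)$.
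\end{proof}

\begin{remark}[Non-Realizable Modules]\label{rem:literal}
If ``realizable'' is deleted from Theorem~\ref{thm:fields}\,(ii), the statement holds only for prime fields. Indeed, if $k\ne k_0$, take four lines $A_i\subset k^2$ with cross-ratio outside $k_0$, and let $F_i=\Phi(A_i,0)$. By \eqref{eq:recover}, $M(F)$ is not realizable. Making all its labels equal shows that it is at finite $\dI^p$-distance from a free module. But the distance that is $\infty$ when exactly one argument is realizable, and $0$ otherwise, is $p$-stable.
\end{remark}

\section{Conclusion}

We have shown that neither hypothesis of Theorem~\ref{thm:BL} can be dropped, and we have found the statement that replaces the theorem in each case. Three questions remain.

First, in positive characteristic less than $n-1$, Theorem~\ref{thm:stability} determines the optimal constant only up to a factor depending on $n$. Its exact value is not known to us.

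Second, the extremal complexes of Theorem~\ref{thm:stability}\,(ii) have dense boundary matrices. For simplicial complexes with $m$ simplices, Example~\ref{ex:graph} gives the lower bound of order $m^{1/p}$, which is sharp when $n=3$. We do not know the order of growth when $n\ge4$.

Third, the positive direction of Theorem~\ref{thm:fields} concerns finitely presented modules. It leaves open whether, over a field such as $\Q(t)$, the interleaving distance dominates every stable distance on the homology modules of arbitrary functions.

\begin{thebibliography}{99}
\bibitem{Bee} A.~Beecher. Upper bounds for Betti numbers of multigraded modules. arXiv:math/0611407.
\bibitem{Bje} H.~B. Bjerkevik. On the stability of interval decomposable persistence modules. \emph{Discrete Comput. Geom.} 66 (2021).
\bibitem{BB18} H.~B. Bjerkevik and M.~B. Botnan. Computational complexity of the interleaving distance. SoCG 2018. arXiv:1712.04281.
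\bibitem{BB24} H.~B. Bjerkevik and M.~B. Botnan. Computing $p$-presentation distances is hard. arXiv:2403.07200.
\bibitem{BBK} H.~B. Bjerkevik, M.~B. Botnan and M.~Kerber. Computing the interleaving distance is NP-hard. \emph{Found. Comput. Math.} 20 (2020).
\bibitem{BL} H.~B. Bjerkevik and M.~Lesnick. $\ell^p$-distances on multiparameter persistence modules. arXiv:2106.13589.
\bibitem{Kly} A.~A. Klyachko. Equivariant bundles on toral varieties. \emph{Math. USSR-Izv.} 35 (1990).
\bibitem{Lam} T.~Y. Lam. \emph{A First Course in Noncommutative Rings}. Second edition, Springer, 2001.
\bibitem{Thesis} M.~Lesnick. \emph{Multidimensional Interleavings and Applications to Topological Inference}. Ph.D. thesis, Stanford University, 2012.
\bibitem{Les} M.~Lesnick. The theory of the interleaving distance on multidimensional persistence modules. \emph{Found. Comput. Math.} 15 (2015).
\bibitem{Lin} B.~Lindstr\"om. On the vector representations of induced matroids. \emph{Bull. London Math. Soc.} 5 (1973).
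\bibitem{H10} OpenAI. Hilbert's tenth problem over the rational numbers. Preprint, September 2026, \texttt{github.com/openai/math}.
\bibitem{OS} S.~Oudot and L.~Scoccola. On the stability of multigraded Betti numbers and Hilbert functions. arXiv:2112.11901.
\bibitem{ST} P.~Skraba and K.~Turner. Wasserstein stability for persistence diagrams. arXiv:2006.16824.
\end{thebibliography}

\end{document}
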